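\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\vphi}{\varphi}
\newcommand{\Gc}{\Gamma^{\mathrm c}}
\newcommand{\Lin}{\mathrm{Lin}}

\title{A Dichotomy for the Tests of Good Locally Testable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First and Lazarovici determined the query sizes and alphabets for which good locally testable codes (LTCs) exist. We determine the \emph{tests} for which they exist. Let $\Gamma$ be a set of relations on a finite alphabet, and suppose that $\Gamma$ can compare a letter with any constant or, more generally, that $\Gamma$ is a core. We prove that one of two things happens. Either every code defined by constraints from $\Gamma$ has dimension $k$, distance $d$ and length $n$ satisfying $kd\le n$, which is what repetition achieves, or there is a good LTC all of whose tests belong to $\Gamma$. A single finite code that beats repetition therefore yields constant rate, linear distance and local testability, all with the same tests. The second case occurs precisely when $\Gamma$ and the constants express the equation $x+y+z=0$ over some nontrivial abelian group using uniquely determined auxiliary variables. For finite $\Gamma$ this condition is decidable.
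\end{abstract}

\section{Introduction}

Fix a finite alphabet $\Sigma$ with at least two letters. For a code $C\subseteq\Sigma^n$ with at least two words, let $d(C)$ be its minimum Hamming distance and let $k(C)=\log_{|\Sigma|}|C|$ be its dimension. A family of codes with $n\to\infty$ is \emph{good} if $k(C)$ and $d(C)$ are both $\Omega(n)$. It is a \emph{locally testable code} (LTC) if it has a randomized tester that reads boundedly many letters, never rejects a codeword, and rejects every word with probability at least a constant times its relative distance from the code. These are the strong LTCs of Goldreich and Sudan \cite{GS06}.

Good LTCs were first constructed by Dinur, Evra, Livne, Lubotzky and Mozes \cite{DELLM22} and by Panteleev and Kalachev \cite{PK22}. How simple can their testers be? Ben-Sasson, Goldreich and Sudan \cite{BGS03} had shown that a binary code of relative distance $\delta$ with a $2$-query tester has at most $2^{3/\delta}$ words, and had proved a similar bound for linear codes. Kol and Raz \cite{KR16} studied affine $2$-query tests. On the positive side, First and Kaufman \cite{FK24} constructed good $2$-query LTCs over a large alphabet. First and Lazarovici \cite{FL25} then proved that for $q\ge2$, good $q$-query LTCs over $\Sigma$ exist unless $(q,|\Sigma|)=(2,2)$, together with the analogous statement for linear tests.

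Each of these results concerns one class of tests, and the number of queries does not explain which classes succeed. As we shall see, the single test ``$w_i\neq w_j$'' on three letters is enough, while Horn clauses of any width are not. The general question is the following: \emph{given a set of permitted tests, is there a good LTC that uses no others?}

\subsection*{Main Results}

A \emph{constraint language} is a set $\Gamma$ of relations $R\subseteq\Sigma^r$ of arbitrary arities. A \emph{$\Gamma$-constraint} on a word $w$ is a condition $(w_{i_1},\dots,w_{i_r})\in R$ with $R\in\Gamma$. A \emph{$\Gamma$-code} is the set of words satisfying some list of $\Gamma$-constraints. A \emph{$\Gamma$-LTC} is an LTC whose tester checks one random $\Gamma$-constraint.

The \emph{constants} are the unary relations $\{c\}$, $c\in\Sigma$, and $\Gc$ denotes $\Gamma$ with the constants added. The language $\Gamma$ is a \emph{core} if every map $\Sigma\to\Sigma$ preserving all its relations is a bijection. Every language containing the constants is a core. Our theorems therefore apply to an arbitrary set of tests, as soon as the tester may also compare a single letter with a fixed value.

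\begin{thm}\label{TH:main}
Let $\Gamma$ be a core. Then exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Every $\Gamma$-code $C\subseteq\Sigma^n$ with at least two words satisfies $k(C)\,d(C)\le n$.
\item There is a good $\Gamma$-LTC.
\end{enumerate}
\end{thm}

The inequality in (i) says that a code of relative distance $\delta$ has at most $|\Sigma|^{1/\delta}$ words. It cannot be improved, since equality holds for the code that repeats each of $k$ letters $d$ times. Note that (i) is a statement about all $\Gamma$-codes, testable or not. So there is no intermediate behavior: a core that defines a code of Hadamard type, or any other code better than repetition, defines good codes, and a core that defines good codes defines locally testable ones. In (ii), each coordinate takes part in boundedly many tests, and the codes are obtained in polynomial time from those of \cite{PK22}.

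Our second theorem tells the two cases apart. For a subset $G\subseteq\Sigma$ equipped with an abelian group structure, put
\[
\Lin_G=\{(x,y,z)\in G^3 : x+y+z=0\}.
\]
A relation is \emph{uniquely definable} from a language if it is the image of a code of that language under a coordinate projection that is injective on the code. We write $C[i]$ for the set of letters that words of $C$ have in position $i$.

\begin{thm}\label{TH:criterion}
For a core $\Gamma$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is a good $\Gamma$-LTC.
\item Some $\Gc$-code $C\subseteq\Sigma^n$ with at least two words satisfies $|C|^{d(C)}>\prod_{i=1}^n|C[i]|$.
\item For some abelian group $G\subseteq\Sigma$ with $|G|\ge2$, the relation $\Lin_G$ is uniquely definable from $\Gc$.
\end{enumerate}
There is an algorithm that decides these conditions for finite $\Gamma$.
\end{thm}

Thus linear equations, on which the constructions of \cite{DELLM22,PK22} are based, are present in every core that has a good code at all. Here are some special cases.

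\begin{cor}\label{CR:cases}
\begin{enumerate}[label=(\roman*)]
\item Let $C_0\subseteq\Sigma^{n_0}$ be any code with $k(C_0)d(C_0)>n_0$. There is a good LTC each of whose tests checks either that $n_0$ given letters form a word of $C_0$, or that one letter has a given value.
\item For every $c\ge3$, there are graphs of bounded degree whose proper $c$-colorings form a good LTC, tested by inspecting a random edge.
\item A core on $\{0,1\}$ has a good LTC if and only if it is preserved by none of the operations $\wedge$, $\vee$ and majority, that is, it is not Horn, dual Horn or bijunctive.
\item Let $\mathbf A$ be an idempotent algebra on $\Sigma$. There is a good LTC whose tests are subalgebras of powers of $\mathbf A$ if and only if some subalgebra $G$ of $\mathbf A$ with $|G|\ge2$ has an abelian group structure for which all operations of $\mathbf A$ restrict to homomorphisms $G^\ell\to G$. Otherwise, every subalgebra $C$ of $\mathbf A^n$ with at least two elements satisfies $k(C)d(C)\le n$.
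\end{enumerate}
\end{cor}

The main theorem of \cite{FL25} also follows, in both its non-linear and its linear form; see Remark~\ref{RM:FL}.

\begin{remark}
The dividing line is not the one between tractable and NP-hard constraint satisfaction problems (CSPs) \cite{Sch78,Bul17,Zhu20}. Linear equations are tractable and fall under Theorem~\ref{TH:main}(ii), while Example~\ref{EX:hard} gives an NP-hard language that falls under (i). The same example shows that the dividing line is not determined by the polymorphisms of $\Gamma$.
\end{remark}

We point out two limitations. First, Theorem~\ref{TH:main}(i) concerns codes that are defined exactly by their constraints. It covers strong LTCs, but not the weak testers that are allowed in \cite{BGS03}. Second, for a language that is not a core, we obtain the dichotomy only after adding the constants.

\begin{problem}
Does Theorem~\ref{TH:main} hold for languages that are not cores? A test case is the single relation $\{(x,y,z)\in\{-1,0,1\}^3: x+y+z=0 \text{ in }\mathbb Z\}$, which beats repetition because $7^2>3^3$.
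\end{problem}

\subsection*{Proof Idea}

Most of the work goes into the implication (b)$\Rightarrow$(c) of Theorem~\ref{TH:criterion}. The algebraic theory of CSPs has well-known ways of extracting linear equations from a language, but the resulting gadgets may have auxiliary variables with several valid values. This does not affect satisfiability. For codes it is fatal, since one such gadget gives two codewords at bounded distance. We therefore argue directly from the given code $C$, in four steps.

First, the inequality in (b) gives a subset $P\subseteq C$ that is connected, in a suitable sense, by every set of $d(C)$ positions.

Second, we consider the maps $P^\ell\to C$ that act position by position. They form a $\Gc$-code, obtained by gluing copies of $C$. The connectivity of $P$ implies that such a map is determined by its values on any Hamming ball of radius $\rho$, where $\rho$ does not depend on $\ell$. In this respect the maps resemble polynomials of bounded degree.

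Third, we isolate the analogue of the terms of top degree by an extremal choice. This gives a family of maps with an all-or-nothing property: whether a map depends on an argument can be read off from a single pair of inputs.

Finally, there are two cases. If the maps in the family depend on boundedly many arguments, then the family contains a long code, which expresses parity. If not, then the pigeonhole principle gives many pairs of arguments that cancel each other. Once a map has been saturated with such pairs, the ways of adding three more arguments that cancel correspond bijectively to the solutions of $x+y+z=0$ in a group.

For (c)$\Rightarrow$(a), we replace the parity checks of a good linear LTC with gadgets, and then remove the constants using an expander.

\subsection*{Relation to Other Works on Constraint Languages}

Chen, Valeriote and Yoshida \cite{CVY19} classified the languages for which the solution set of \emph{every} instance can be tested with constantly many queries. We ask instead whether \emph{some} instances have good, testable solution sets, and the answer is different: linear equations are hard in their setting. Wang and Yoshida \cite{WY26} use good LTCs and gadget reductions to classify Boolean CSPs by average sensitivity. Their dividing line for approximation, bounded width, agrees with ours on Boolean cores, but their question does not require the solutions of the reduced instance to form a code. Unique definability was studied by Lagerkvist and Nordh \cite{LN19}. We know of no earlier classification of constraint languages by the codes they define.

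Several of our tools have familiar ancestors. The maps of Section~\ref{sec:beat} are a form of polymorphisms, and the system defining them is a version of the indicator problem \cite{JCG97}. They play the role that the generalized long and Hadamard codes play in \cite{FL25}. The alternative in Section~\ref{sec:linear} is in the spirit of P\'alfy's theorem \cite{Pal84} and tame congruence theory \cite{HM88}, although we use no results from that theory. Proposition~\ref{PR:core} is a robust form of the standard way of adding constants to a core \cite{BJK05}. The only deep external result in the proof of our theorems is the existence of good linear LTCs \cite{PK22}.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:beat}, \ref{sec:null} and~\ref{sec:linear} carry out the four steps above. Section~\ref{sec:LTC} constructs the LTCs, and Section~\ref{sec:final} deduces the results stated in this introduction.

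\section{Preliminaries}\label{sec:prelim}

\subsection{General Conventions}

We write $[n]=\{1,\dots,n\}$. From now on, the $i$-th letter of a word $x\in\Sigma^n$ is denoted $x[i]$, and subscripts are used for tuples. For a tuple of words $u=(u_1,\dots,u_\ell)$, we put $u[i]=(u_1[i],\dots,u_\ell[i])\in\Sigma^\ell$. For $X\subseteq\Sigma^n$, we put $X[i]=\{x[i]:x\in X\}$. All Hamming distances are unnormalized.

\subsection{Systems and Unique Definitions}

A \emph{$\Gamma$-system} consists of a finite set of variables and a finite list of $\Gamma$-constraints on them. A variable may be repeated within a constraint. A $\Gamma$-code is thus the solution set of a $\Gamma$-system. A variable constrained by a constant is said to be \emph{pinned}. The relation $R\subseteq\Sigma^r$ is uniquely definable from $\Gamma$ if there is a $\Gamma$-system with variables $v_1,\dots,v_r$, and possibly others, whose solutions are mapped bijectively onto $R$ by evaluation at $v_1,\dots,v_r$.

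We do not assume that $\Gamma$ contains the equality relation. Nevertheless, given a $\Gc$-system, we may impose equations of the forms ``variable $=$ letter'' and ``variable $=$ variable'', by pinning and by identifying variables respectively. The solutions of the new system correspond bijectively to the old solutions that satisfy the equations.

An operation $\Sigma^\ell\to\Sigma$ \emph{preserves} $R$ if applying it coordinatewise to $\ell$ tuples of $R$ always gives a tuple of $R$. It is \emph{idempotent} if it preserves the constants. An idempotent operation preserving $\Gamma$ preserves all $\Gc$-codes and their projections, and hence every relation that is uniquely definable from $\Gc$.

\subsection{Good Systems}

We call a family of systems \emph{good} if it uses finitely many relations and, with $N\to\infty$ denoting the number of variables, the following hold:
\begin{enumerate}[label=(G\arabic*)]
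\item each variable occurs in $O(1)$ constraints;
\item there are $2^{\Omega(N)}$ solutions, any two of which are at distance $\Omega(N)$;
\item an assignment violating $b$ constraints is at distance $O(b)$ from a solution.
\end{enumerate}
By (G1), there are $O(N)$ constraints. So the solution sets of a good family of $\Gamma$-systems form a good $\Gamma$-LTC, with the tester that checks a uniformly random constraint.

\section{Codes That Beat Repetition}\label{sec:beat}

In this section and the next two, $\Gamma$ is an arbitrary language, and $C\subseteq\Sigma^n$ is a fixed $\Gc$-code with at least two words and distance $d$ such that
\begin{equation}\label{EQ:beat}
|C|^d>\prod_{i=1}^n|C[i]|.
\end{equation}

\subsection{A Connected Subset}

Say that $T\subseteq[n]$ \emph{connects} $P\subseteq\Sigma^n$ if, for every partition $P=X\sqcup Y$ into nonempty parts, there is $i\in T$ with $X[i]\cap Y[i]\neq\emptyset$.

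\begin{lem}\label{LM:connected}
There is $P\subseteq C$ with $|P|\ge2$ that is connected by every $T\subseteq[n]$ with $|T|\ge d$.
\end{lem}

\begin{proof}
Let $P$ be minimal under inclusion among the nonempty subsets of $C$ satisfying $|P|^d>\prod_i|P[i]|$. A single word does not satisfy this inequality, so $|P|\ge2$. It is enough to consider $|T|=d$. Suppose that $P=X\sqcup Y$, with $X$ and $Y$ nonempty and $X[i]\cap Y[i]=\emptyset$ for all $i\in T$. By minimality, $|X|^d\le\prod_i|X[i]|$. Using $X[i]\subseteq P[i]$ and the inequality of arithmetic and geometric means, we get
\[
\frac{|X|}{\prod_{i=1}^n|P[i]|^{1/d}}
\le\prod_{i\in T}\left(\frac{|X[i]|}{|P[i]|}\right)^{1/d}
\le\frac1d\sum_{i\in T}\frac{|X[i]|}{|P[i]|}.
\]
The same holds for $Y$. Since $|X[i]|+|Y[i]|=|P[i]|$ for $i\in T$, adding the two inequalities gives $|P|\le\prod_i|P[i]|^{1/d}$, a contradiction.
\end{proof}

We fix such a set $P$ and put $\rho=|P|^2\,2^{|P|}$. Note that $\rho\ge16$.

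\subsection{Compatible Maps}

\begin{dfn}
A map $t:P^\ell\to C$ is \emph{compatible} if, for every $i\in[n]$, the letter $t(u)[i]$ depends only on $u[i]$. The set of compatible maps $P^\ell\to C$ is denoted $E_\ell$, and the letters $t(u)[i]$ are called the \emph{entries} of $t$.
\end{dfn}

The projections $u\mapsto u_j$ are compatible. Compatibility is preserved when we permute or identify arguments, add unused arguments, or substitute elements of $P$ for arguments.

The set $E_\ell$ is the solution set of a $\Gc$-system. Indeed, take a variable $(i,\alpha)$ for each $i\in[n]$ and $\alpha\in P[i]^\ell$. For each $u\in P^\ell$, impose a copy of the system defining $C$ on the variables $(1,u[1]),\dots,(n,u[n])$. The solutions correspond bijectively to the maps $t\in E_\ell$, with $(i,u[i])$ taking the value $t(u)[i]$. Imposing further equations as in Section~\ref{sec:prelim}, we obtain the following.

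\begin{lem}\label{LM:definable}
Let $Y\subseteq E_\ell$ be defined by equations of the forms ``entry $=$ letter'' and ``entry $=$ entry''. If evaluation at three given entries maps $Y$ bijectively onto $R\subseteq\Sigma^3$, then $R$ is uniquely definable from $\Gc$. \qed
\end{lem}

The next lemma is the only place where the connectivity of $P$ is used.

\begin{lem}\label{LM:ball}
Let $t,t'\in E_\ell$ be distinct and let $w\in P^\ell$. Then $t(u)\neq t'(u)$ for some $u\in P^\ell$ that differs from $w$ in fewer than $\rho$ of its $\ell$ components.
\end{lem}

\begin{proof}
Among all $u$ with $t(u)\neq t'(u)$, choose one that differs from $w$ in the fewest components, and suppose that there are at least $\rho$ of these. Then there are distinct $b,b'\in P$ and a set $J\subseteq[\ell]$ of size $2^{|P|}$ such that $u_j=b$ and $w_j=b'$ for all $j\in J$.

We modify $u$ repeatedly inside $J$. Throughout, we keep $t(u)\neq t'(u)$, and we keep a nonempty set $X\subseteq P$ each of whose elements occurs at least $2^{|P|-|X|}$ times in $(u_j)_{j\in J}$. Initially $X=\{b\}$.

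Suppose $X\neq P$. The distinct codewords $t(u)$ and $t'(u)$ differ in at least $d$ positions, and these positions connect $P$. So there are $i\in[n]$, $x\in X$ and $y\in P\setminus X$ with
\[
t(u)[i]\neq t'(u)[i]\qquad\text{and}\qquad x[i]=y[i].
\]
Replace $2^{|P|-|X|-1}$ of the occurrences of $x$ in $(u_j)_{j\in J}$ by $y$, and add $y$ to $X$. The tuple $u[i]$ is unchanged, and hence so are the letters $t(u)[i]$ and $t'(u)[i]$. Both requirements therefore persist.

Eventually $X=P$, and then $u_j=b'=w_j$ for some $j\in J$. The new $u$ differs from $w$ in fewer components than the original one, a contradiction.
\end{proof}

\section{Null Sets}\label{sec:null}

We now select a family of compatible maps in which dependence on an argument can be detected at any one input.

\subsection{An Extremal Map}

Write $g\in E_{m+1}$ as $g(z,x)$, with $z\in P^m$ and $x\in P$, and define
\[
A(g)=\{(z,i,x,y)\in P^m\times[n]\times P\times P : g(z,x)[i]\neq g(z,y)[i]\}.
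\]
Given $w\in P^m$, we say that $g$ is \emph{$w$-remote} if $A(g)\neq\emptyset$ and every $(z,i,x,y)\in A(g)$ satisfies $z_j\neq w_j$ for all $j\in[m]$.

For $m=0$, the map $g(x)=x$ is remote. On the other hand, if $g$ is $w$-remote and $(z,i,x,y)\in A(g)$, then $g(\cdot,x)$ and $g(\cdot,y)$ are distinct elements of $E_m$ that differ only at tuples with no component in common with $w$. Lemma~\ref{LM:ball} then gives $m<\rho$.

We can therefore make the following choices, which remain in force until the end of Section~\ref{sec:linear}.
\begin{itemize}
\item Let $m$ be the largest integer for which there are $w\in P^m$ and a $w$-remote map in $E_{m+1}$. Fix such a $w$.
\item Let $f\in E_{m+1}$ be a $w$-remote map with $A(f)$ minimal under inclusion.
\item Fix $(z^*,i^*,o,a)\in A(f)$. In particular, $o$ and $a$ are words of $P$.
\end{itemize}

\begin{dfn}
For $\ell\ge1$, let $H_\ell$ be the set of maps $s(z,x_1,\dots,x_\ell)$ in $E_{m+\ell}$ such that:
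\begin{enumerate}[label=(H\arabic*)]
\item $s(z,x,\dots,x)=f(z,x)$ for all $z$ and $x$;
\item $s(z,x_1,\dots,x_\ell)[i]=s(z,y_1,\dots,y_\ell)[i]$ whenever $f(z,x_j)[i]=f(z,y_j)[i]$ for all $j\in[\ell]$.
\end{enumerate}
We put $H=\bigcup_{\ell\ge1}H_\ell$.
\end{dfn}

Both conditions are equations of the kind allowed in Lemma~\ref{LM:definable}, and $f\in H_1$. The \emph{arguments} of $s\in H_\ell$ will mean $x_1,\dots,x_\ell$ only, and we identify them with the elements of $[\ell]$. An argument is \emph{essential} if $s$ depends on it. A \emph{minor} of $s$ is a map
\[
s^\pi(z,x_1,\dots,x_{\ell'})=s(z,x_{\pi(1)},\dots,x_{\pi(\ell)}),\qquad \pi:[\ell]\to[\ell'].
\]
Minors of elements of $H$ belong to $H$. In particular, we can \emph{merge} a set of arguments into one, and we can add or delete inessential arguments.

\subsection{Detecting and Exchanging Arguments}

Let $s\in H_\ell$ and $J\subseteq[\ell]$. Let $e_J\in P^\ell$ be the tuple equal to $a$ on $J$ and to $o$ elsewhere, and put
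\[
\vphi_s(J)=s(z^*,e_J)[i^*]\in\Sigma.
\]
This is an entry of $s$, and $\vphi_{s^\pi}(J')=\vphi_s(\pi^{-1}(J'))$ for every minor. By (H1), the letter $\vphi_s(\emptyset)=f(z^*,o)[i^*]$ does not depend on $s$. We denote it by $0$.

We say that $J$ is \emph{null} for $s$ if $s(z,x)=s(z,y)$ for all $z$ and all tuples $x,y\in P^\ell$ that agree outside $J$ and are each constant on $J$. Equivalently, $J$ is empty or merging $J$ produces an inessential argument.

\begin{lem}\label{LM:null}
Let $s\in H_\ell$, and let $J,K\subseteq[\ell]$ be disjoint. Then $J$ is null if and only if $\vphi_s(J\cup K)=\vphi_s(K)$. In particular, $J$ is null if and only if $\vphi_s(J)=0$.
\end{lem}

\begin{proof}
The ``only if'' direction is immediate. For the converse, we may assume that $J\neq\emptyset$ and, after merging $J$, that $J=\{1\}$. For $u\in P^{\ell-1}$, define $g_u\in E_{m+1}$ by $g_u(z,x)=s(z,x,u)$. By (H2), we have $A(g_u)\subseteq A(f)$. If $A(g_u)$ is nonempty, then $g_u$ is $w$-remote, and the minimality of $A(f)$ gives $A(g_u)=A(f)$.

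For the tuple $u$ that equals $a$ on $K$ and $o$ elsewhere, the hypothesis says that $(z^*,i^*,o,a)\notin A(g_u)$. Hence $A(g_u)=\emptyset$ for this $u$. We must show that the same holds for every $u$.

Suppose not. Changing one component at a time, we find $u,u'$ that differ in a single component $j$ and satisfy $A(g_u)=\emptyset$ and $A(g_{u'})\neq\emptyset$. For $y\in P$, let $u(y)$ be $u$ with its $j$-th component replaced by $y$. Define $h\in E_{m+2}$ by
\[
h((z,y),x)=s(z,x,u(y)).
\]
The set $A(h)$ is nonempty because $A(g_{u'})$ is. If $((z,y),i,x,x')\in A(h)$, then $(z,i,x,x')\in A(g_{u(y)})\subseteq A(f)$. So $z$ differs from $w$ in every component, and $y\neq u_j$ because $A(g_u)=\emptyset$. Thus $h$ is $(w,u_j)$-remote, contradicting the maximality of $m$.
\end{proof}

A \emph{pair} of $s$ is an ordered pair $(v,v')$ of distinct arguments such that $\{v,v'\}$ is null. Its \emph{value} is $\vphi_s(\{v\})$. The next lemma says that $v$ can take over the role of any set of arguments with the same value.

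\begin{lem}\label{LM:exchange}
Let $(v,v')$ be a pair of $s\in H_\ell$, and let $J\subseteq[\ell]\setminus\{v,v'\}$ satisfy $\vphi_s(J)=\vphi_s(\{v\})$. Suppose that $x\in P^\ell$ equals $b\in P$ on $J$, and that $x_v=x_{v'}=o$. Let $x'$ be obtained from $x$ by changing the components in $J$ to $o$ and the component $v$ to $b$. Then $s(z,x)=s(z,x')$ for all $z$.
\end{lem}

\begin{proof}
Since $\{v,v'\}$ is null, $\vphi_s(J\cup\{v,v'\})=\vphi_s(J)=\vphi_s(\{v\})$. By Lemma~\ref{LM:null} with $K=\{v\}$, the set $J\cup\{v'\}$ is null. Starting from $x$, change the components in $\{v,v'\}$ from $o$ to $b$, and then change the components in $J\cup\{v'\}$ from $b$ to $o$. Neither step affects $s$, and the result is $x'$.
\end{proof}

\section{Extracting Linear Equations}\label{sec:linear}

\begin{thm}\label{TH:linear}
Let $\Gamma$ be any language, and suppose that some $\Gc$-code satisfies \eqref{EQ:beat}. Then there is an abelian group $G\subseteq\Sigma$ with $|G|\ge2$ such that $\Lin_G$ is uniquely definable from $\Gc$.
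\end{thm}

The proof splits according to whether the number of essential arguments of the maps in $H$ is bounded.

\subsection{Boundedly Many Essential Arguments}

Suppose that this number has a maximum $\ell$. Since $f$ depends on its argument, $\ell\ge1$. Choose $t\in H_\ell$ with all arguments essential, and let $Y$ be the set of $s\in H_{\ell+3}$ satisfying the identity
\[
s(z,x_1,\dots,x_{\ell-1},y,y,y,y)=t(z,x_1,\dots,x_{\ell-1},y).
\]
Call the last four arguments $y_1,\dots,y_4$. Every $s\in Y$ depends on each of $x_1,\dots,x_{\ell-1}$ and on at least one $y_j$. By the maximality of $\ell$, it depends on exactly one $y_j$. Hence $Y$ consists of the four maps
\[
s_j=t(z,x_1,\dots,x_{\ell-1},y_j),\qquad j\in[4].
\]
Put $c=\vphi_t(\{\ell\})$. By Lemma~\ref{LM:null}, $c\neq0$. The three entries $\vphi_s(\{y_1,y_2\})$, $\vphi_s(\{y_1,y_3\})$, $\vphi_s(\{y_2,y_3\})$ take the following values on $s_1,\dots,s_4$:
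\[
(c,c,0),\qquad(c,0,c),\qquad(0,c,c),\qquad(0,0,0).
\]
These are the four elements of $\Lin_G$ for the two-element group $G=\{0,c\}$. Lemma~\ref{LM:definable} completes the proof in this case.

\subsection{Unboundedly Many Essential Arguments}

Suppose now that the number of essential arguments is unbounded. A \emph{matching} of $s\in H$ is a set of pairwise disjoint pairs of $s$. Given $D\subseteq\Sigma$, a matching is \emph{$(D,L)$-rich} if it has at least $L$ pairs of value $c$ for every $c\in D$. We call $D$ \emph{abundant} if, for every $L$, some map in $H$ has a $(D,L)$-rich matching.

\begin{lem}\label{LM:abundant}
The set $\{0,c\}$ is abundant for some letter $c\neq0$.
\end{lem}

\begin{proof}
Take $s\in H$ with at least $M|\Sigma|$ essential arguments, and form $M$ disjoint lists of $|\Sigma|$ essential arguments each. In each list, two of the $|\Sigma|+1$ initial segments have the same value under $\vphi_s$. By Lemma~\ref{LM:null}, their difference $J$ is a nonempty null set. A single essential argument is not null, so $|J|\ge2$. Choose $v\in J$ and merge $J\setminus\{v\}$ into one argument $v'$. Then $(v,v')$ is a pair, and its value is nonzero because $v$ is essential in $s$.

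Doing this in every list gives a minor of $s$ with $M$ disjoint pairs of nonzero value. Some letter $c\neq0$ is the value of at least $M/|\Sigma|$ of them, and one such letter works for infinitely many $M$. Pairs of value $0$ are obtained by adding inessential arguments.
\end{proof}

Let $G$ be a maximal abundant set containing $\{0,c\}$. We shall put a group structure on $G$.

\paragraph{A saturated map.}
Let $\nu(L)$ be the supremum, over all $(G,L)$-rich matchings of maps in $H$, of the number of pairs whose value is not in $G$. By the maximality of $G$, for each $c'\notin G$ there is $L_{c'}$ such that no matching is $(G\cup\{c'\},L_{c'})$-rich. Once $L$ is at least every $L_{c'}$, we therefore have $\nu(L)\le\sum_{c'\notin G}L_{c'}$. As $\nu$ is non-increasing and takes non-negative integer values for large $L$, we can fix $L\ge\rho+2$ with
\[
\nu(L)=\nu(L+2)<\infty.
\]

Choose $t^+\in H$ with a $(G,L+2)$-rich matching having $\nu(L)$ pairs with value outside $G$. For each element of $G$, set aside two pairs of that value. We call these the \emph{spare} pairs, and we call the other pairs of the matching the \emph{old} pairs.

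Merging a spare pair produces an inessential argument. Merge each spare pair and delete the resulting argument, and let $t\in H_\ell$ be the map obtained. The old pairs form a $(G,L)$-rich matching of $t$ with $\nu(L)$ pairs whose value is outside $G$. Define
\[
Y=\{s\in H_{\ell+3} : s(z,x,y,y,y)=t(z,x)\text{ for all }z\in P^m,\ x\in P^\ell,\ y\in P\},
\]
and call the last three arguments $y_1,y_2,y_3$. For $s\in Y$, the set $\{y_1,y_2,y_3\}$ is null, and $\vphi_s(J)=\vphi_t(J)$ for all $J\subseteq[\ell]$. By Lemma~\ref{LM:null}, the old pairs are thus pairs of $s$, with the same values. Put
\[
\Phi(s)=\bigl(\vphi_s(\{y_1\}),\ \vphi_s(\{y_2\}),\ \vphi_s(\{y_3\})\bigr).
\]

\begin{lem}\label{LM:three}
\begin{enumerate}[label=(\roman*)]
\item $\vphi_s(J)\in G$ for all $s\in Y$ and $J\subseteq\{y_1,y_2,y_3\}$.
\item The map $\Phi$ is injective on $Y$.
\item For all $c_1,c_2\in G$, there is $s\in Y$ with $\vphi_s(\{y_1\})=c_1$ and $\vphi_s(\{y_2\})=c_2$.
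\end{enumerate}
\end{lem}

\begin{proof}
(i) If $J$ is empty or equals $\{y_1,y_2,y_3\}$, then $\vphi_s(J)=0$. Otherwise, merge $J$ into one argument and $\{y_1,y_2,y_3\}\setminus J$ into another. These form a pair of value $\vphi_s(J)$ that is disjoint from the old pairs. If this value were not in $G$, we would have a $(G,L)$-rich matching with $\nu(L)+1$ pairs whose value is outside $G$, which is impossible.

(ii) Suppose that $s,s'\in Y$ are distinct and $\Phi(s)=\Phi(s')=(c_1,c_2,c_3)$. By (i), each $c_j$ is in $G$. By Lemma~\ref{LM:ball}, applied with center $(o,\dots,o)$, the maps $s$ and $s'$ differ at some point $(z,x,b_1,b_2,b_3)$ having fewer than $\rho$ components other than $o$. Since $L\ge\rho+2$, there are three distinct old pairs $(v_j,v_j')$, $j\in[3]$, of values $c_j$, on which $x$ equals $o$. Let $x'$ be $x$ with the component $v_j$ changed to $b_j$ for $j=1,2,3$. Applying Lemma~\ref{LM:exchange} successively with $J=\{y_1\},\{y_2\},\{y_3\}$ gives
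\[
s(z,x,b_1,b_2,b_3)=s(z,x',o,o,o)=t(z,x').
\]
The same computation applies to $s'$, with the same $x'$. This is a contradiction.

(iii) Take distinct spare pairs $(v_1,v_1')$ and $(v_2,v_2')$ of values $c_1$ and $c_2$. In $t^+$, rename $v_1$ as $y_1$ and $v_2$ as $y_2$, merge $\{v_1',v_2'\}$ into $y_3$, and remove the other spare pairs as before. When $y_1=y_2=y_3$, the input is constant on each of the two chosen pairs, so we recover $t$. The resulting map is therefore in $Y$, and it has the required values.
\end{proof}

\paragraph{The group law.}
Let $s\in Y\cup\{t\}$, and let $J,K$ be disjoint sets of arguments of $s$ with $\vphi_s(J),\vphi_s(K)\in G$. Let $(v_1,v_1')$ and $(v_2,v_2')$ be distinct old pairs, disjoint from $J\cup K$, of values $\vphi_s(J)$ and $\vphi_s(K)$. Two applications of Lemma~\ref{LM:exchange}, starting from the tuple $e_{J\cup K}$, give
\begin{equation}\label{EQ:move}
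\vphi_s(J\cup K)=\vphi_t(\{v_1,v_2\}).
\end{equation}
For $c_1,c_2\in G$, choose distinct old pairs $(v_1,v_1')$ and $(v_2,v_2')$ of values $c_1$ and $c_2$, and define
\[
c_1+c_2=\vphi_t(\{v_1,v_2\}).
\]
This does not depend on the choice. Indeed, two choices involve at most four old pairs. As $L\ge6$, there is a third choice disjoint from both, and by \eqref{EQ:move} each of the first two gives the same letter as the third. We can now rewrite \eqref{EQ:move} as
\begin{equation}\label{EQ:add}
\vphi_s(J\cup K)=\vphi_s(J)+\vphi_s(K),
\end{equation}
valid whenever $J,K$ are disjoint, $\vphi_s(J),\vphi_s(K)\in G$, and $J\cup K$ meets at most four old pairs.

Given $c_1,c_2\in G$, take $s$ as in Lemma~\ref{LM:three}(iii). Then $c_1+c_2=\vphi_s(\{y_1,y_2\})$, which lies in $G$ by Lemma~\ref{LM:three}(i). So $+$ is an operation on $G$, and it is commutative by definition. Taking $K=\emptyset$ in \eqref{EQ:add} shows that $0$ is neutral. With $s$ as above, $\vphi_s(\{y_2,y_3\})\in G$ is an inverse of $c_1$, since $\vphi_s(\{y_1,y_2,y_3\})=0$. Finally, if $v_1,v_2,v_3$ are the first members of three distinct old pairs of values $c_1,c_2,c_3$, then \eqref{EQ:add} gives
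\[
(c_1+c_2)+c_3=\vphi_t(\{v_1,v_2,v_3\})=c_1+(c_2+c_3).
\]
Thus $G$ is an abelian group with at least two elements.

By \eqref{EQ:add}, the components of $\Phi(s)$ add up to $\vphi_s(\{y_1,y_2,y_3\})=0$ for every $s\in Y$. Hence $\Phi(Y)\subseteq\Lin_G$. By Lemma~\ref{LM:three}(ii) and (iii), $\Phi$ is a bijection from $Y$ onto $\Lin_G$. The set $Y$ is defined by equations as in Lemma~\ref{LM:definable}, so $\Lin_G$ is uniquely definable from $\Gc$. This proves Theorem~\ref{TH:linear}. \qed

\section{From Linear Equations to Good LTCs}\label{sec:LTC}

We use the following form of the theorem of Panteleev and Kalachev.

\begin{thm}[{\cite[Thm.~1]{PK22}}]\label{TH:PK}
For every prime $p$, there is an explicit family of matrices $M$ over $\F_p$, with $n\to\infty$ columns and $O(1)$ nonzero entries in each row and column, such that $\ker M$ has dimension $\Omega(n)$ and distance $\Omega(n)$, and every $x\in\F_p^n$ is at distance $O(|Mx|)$ from $\ker M$. Here $|\cdot|$ is the Hamming weight.
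\end{thm}

In \cite{PK22}, the weight $|Mx|$ is divided by the number of rows and the distance by $n$. Since $\ker M$ has distance greater than $1$, no column is zero, so there are $\Omega(n)$ rows and the form above follows. We discard zero rows, which leaves $\Theta(n)$ rows.

\begin{prp}\label{PR:gadget}
If $\Lin_G$ is uniquely definable from $\Gc$ for some abelian group $G\subseteq\Sigma$ with $|G|\ge2$, then there is a good family of $\Gc$-systems.
\end{prp}

\begin{proof}
Let $p$ be a prime dividing $|G|$, and let $V=\{g\in G:pg=0\}$. Then $V\cong\F_p^e$ for some $e\ge1$.

A copy of the definition of $\Lin_G$ with one variable pinned to $0$ computes negation in $G$, and another copy followed by a negation computes addition. By composing these and pinning the results to $0$, we can impose $px_j=0$ for all $j$ and $\sum_j\lambda_jx_j=0$, for any given $\lambda_1,\dots,\lambda_r\in\{1,\dots,p-1\}$. Every auxiliary variable is determined by $x_1,\dots,x_r$. We obtain a $\Gc$-system, called a \emph{gadget}, that has exactly one solution extending $(x_1,\dots,x_r)\in\Sigma^r$ if all $x_j$ lie in $V$ and $\sum_j\lambda_jx_j=0$, and none otherwise.

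Let $M$ be as in Theorem~\ref{TH:PK}. Take variables $x_1,\dots,x_n$, and for each row of $M$ add the corresponding gadget, with its own auxiliary variables. The gadgets come from a finite list, so there are $N=\Theta(n)$ variables and (G1) holds. The solutions correspond bijectively to the words of
\[
B=\{x\in V^n:Mx=0\}\cong(\ker M)^e,
\]
which gives (G2).

Consider an assignment violating $b$ constraints, and call a gadget \emph{bad} if it contains one of them. Let $x'$ be obtained from $x=(x_1,\dots,x_n)$ by replacing each letter outside $V$ with $0$. Every replaced letter belongs to a bad gadget and to no other kind, so $x'$ is at distance $O(b)$ from $x$, and $x'$ satisfies the rows whose gadgets are not bad. Applying Theorem~\ref{TH:PK} to each of the $e$ components of $x'$, we find $c\in B$ at distance $O(b)$ from $x$.

Extend $c$ to a solution. Suppose a gadget is not bad and $x$ agrees with $c$ on its row. By uniqueness, the assignment then agrees with this solution on the entire gadget. Only $O(b)$ gadgets remain, each of bounded size, so (G3) holds.
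\end{proof}

The usual way of removing constants from a core uses one set of reference variables. Here that would leave the distance in doubt, so we use many sets and tie them together.

\begin{prp}\label{PR:core}
If $\Gamma$ is a core and there is a good family of $\Gc$-systems, then there is a good family of $\Gamma$-systems.
\end{prp}

\begin{proof}
Choose a finite $\Gamma_0\subseteq\Gamma$ that is a core and contains the relations of $\Gamma$ used by the given family. This is possible because there are finitely many maps $\Sigma\to\Sigma$. Call a map preserving $\Gamma_0$ an \emph{automorphism}. It is a bijection and maps each relation of $\Gamma_0$ onto itself, so its inverse is also an automorphism.

Let $S$ be one of the given systems, with $N$ variables. Take a graph of bounded degree on a vertex set $U$ that contains the variables of $S$ and has size $O(N)$, such that every $W\subseteq U$ with $|W|\le|U|/2$ has at least $\eta|W|$ outgoing edges. Here $\eta>0$ is a constant; see \cite{HLW06}. For each $u\in U$, add a \emph{block} of new variables $(r_{u,c})_{c\in\Sigma}$. An assignment to a block is a map $\Sigma\to\Sigma$. For every edge $\{u,u'\}$, every $R\in\Gamma_0$, every $(c_1,\dots,c_q)\in R$ and all $u_1,\dots,u_q\in\{u,u'\}$, impose
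\[
(r_{u_1,c_1},\dots,r_{u_q,c_q})\in R.
\]

The constraints of an edge hold if and only if its two blocks carry the same automorphism. The ``if'' direction is clear. Conversely, suppose that the constraints hold. Then the blocks carry automorphisms $\sigma$ and $\sigma'$. Moreover, for each $c\in\Sigma$, the map equal to $\sigma'$ at $c$ and to $\sigma$ elsewhere preserves $\Gamma_0$. It is therefore a bijection, which forces $\sigma'(c)=\sigma(c)$.

Now, whenever $S$ pins a variable $v$ to a letter $c$, delete this constraint and identify $v$ with $r_{v,c}$. This is consistent, because $S$ has solutions and so pins each variable to at most one letter. We obtain a $\Gamma$-system $S'$ with $\Theta(N)$ variables that satisfies (G1). Its solutions are described as follows: all blocks carry one automorphism $\sigma$, and the variables of $S$ carry $\sigma(y)$ for a solution $y$ of $S$. Two solutions with different $\sigma$ differ in every block. Two distinct solutions with the same $\sigma$ differ in $\Omega(N)$ variables, by (G2) for $S$. This proves (G2).

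Consider an assignment violating $b$ constraints of $S'$. Delete the at most $b$ edges that have a violated constraint. If every remaining component has at most $|U|/2$ vertices, then $b\ge\eta|U|/2$, and (G3) is trivial. Otherwise, the largest component misses at most $b/\eta$ vertices, and all its blocks carry one automorphism $\sigma$. Apply $\sigma^{-1}$ to the values of the variables of $S$. The result violates $O(b)$ constraints of $S$, since a deleted pin can fail only at a missed vertex. It is therefore at distance $O(b)$ from a solution $y$ of $S$. Hence the original assignment is at distance $O(b)$ from the solution of $S'$ given by $\sigma$ and $y$.
\end{proof}

\section{The Dichotomy and Its Consequences}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{TH:criterion}]
A code in a $\Gamma$-LTC is the solution set of the constraints that its tester checks with positive probability. In a good family, $k(C)d(C)=\Omega(n^2)$, so $|C|^{d(C)}>|\Sigma|^n$ for large $n$. Thus (a) implies (b). Theorem~\ref{TH:linear} shows that (b) implies (c). Propositions~\ref{PR:gadget} and~\ref{PR:core} show that (c) implies (a).

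For decidability, consider a system that uniquely defines $\Lin_G$. It has $|G|^2\le|\Sigma|^2$ solutions. Identifying variables that agree in all solutions gives another unique definition of $\Lin_G$, with at most $|\Sigma|^{|\Sigma|^2}$ variables. When $\Gamma$ is finite, (c) can therefore be checked by a finite search.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
Good codes violate (i), so the two cases exclude each other. If (i) fails for $C$, then $|C|^{d(C)}>|\Sigma|^n\ge\prod_i|C[i]|$, and Theorem~\ref{TH:criterion} gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR:cases}]
(i) Apply Theorem~\ref{TH:main} to the language consisting of $C_0$ and the constants.

(ii) The relation $\neq$ on $c$ letters is a core. The proper colorings of the complete graph on $c$ vertices form a code with $c!$ words, length $c$ and distance $2$, and $(c!)^2>c^c$ for $c\ge3$. The degrees are bounded by (G1).

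(iii) For either group structure on $\{0,1\}$, the relation $\Lin_{\{0,1\}}$ is preserved by none of the three operations. They are idempotent, so if one of them preserves $\Gamma$, then Theorem~\ref{TH:criterion}(c) fails.

Conversely, suppose that none of them preserves $\Gamma$. By Post's classification \cite{Pos41}, every idempotent operation preserving $\Gamma$ is then affine over $\F_2$. The truth tables of the $5$-ary idempotent operations preserving $\Gamma$ form a $\Gc$-code of length $32$ and distance at least $16$. It contains the five projections, and $5^{16}>2^{32}$. So Theorem~\ref{TH:criterion}(b) holds.

(iv) Let $\Gamma$ consist of all subalgebras of finite powers of $\mathbf A$. It contains the constants, and every relation uniquely definable from $\Gamma$ belongs to $\Gamma$. So Theorem~\ref{TH:criterion}(c) says that the operations of $\mathbf A$ preserve $\Lin_G$ for some $G$ with $|G|\ge2$. An idempotent operation preserves $\Lin_G$ if and only if it restricts to a homomorphism $G^\ell\to G$. The last assertion is Theorem~\ref{TH:main}(i).
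\end{proof}

\begin{remark}\label{RM:FL}
Let us recover the main theorem of \cite{FL25}. Corollary~\ref{CR:cases}(ii) gives good $2$-query LTCs on three or more letters. Corollary~\ref{CR:cases}(iii) gives good binary $3$-query LTCs. Since all Boolean relations of arity at most $2$ are preserved by majority, it also shows that a binary code defined by $2$-letter constraints has at most $2^{1/\delta}$ words, where $\delta$ is its relative distance.

Now let $\Sigma$ be a vector space over a finite field $\F$, and let $\Gamma$ consist of the subspaces of $\Sigma^q$ and the constants. If $q\ge3$, then $\Gamma$ defines $\Lin_\Sigma$. If $q=2$ and $\Sigma\supseteq\F^2$, then $\Gamma$ defines the code
\[
\{((x,y),(x,0),(y,0),(x+y,0)):x,y\in\F\},
\]
which has distance $3$ and satisfies \eqref{EQ:beat} because $|\F|^6>|\F|^5$. In both cases there is a good $\Gamma$-LTC. Translating each code by one of its words leaves the linear tests unchanged and turns every pin into the linear test $w_i=0$. If $q=2$ and $\Sigma=\F$, then a code defined by linear tests is, up to zero coordinates, a direct sum of one-dimensional codes, so $kd\le n$.
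\end{remark}

We finish by showing that the uniqueness requirement in Theorem~\ref{TH:criterion}(c) is essential.

\begin{example}\label{EX:hard}
Let $\Sigma=\{0,1,2,3\}$, and let $\Gamma$ consist of the constants and
\[
R=\{(1,0,0,2),\ (1,0,0,3),\ (0,1,0,0),\ (0,0,1,0)\}.
\]
The projection of $R$ onto its first three coordinates is the $1$-in-$3$ relation $R'$, so the CSP of $\Gamma$ is NP-hard \cite{Sch78}. The languages $\Gamma$ and $\Gamma\cup\{R'\}$ are preserved by the same operations. The second one has a good LTC, because $R'$ satisfies \eqref{EQ:beat}: $3^2>2^3$.

The first one does not. Let $C\subseteq\Sigma^n$ be a $\Gamma$-code of distance $d\ge2$, and consider one of its constraints $(x,y,z,w)\in R$. If $x=1$ in some codeword, then $w\in\{2,3\}$ in that codeword. In this case $w$ must be pinned, as otherwise exchanging $2$ and $3$ in the variable $w$ would give a codeword at distance $1$. All four variables are then constant on $C$. If instead $x=0$ in every codeword, then the constraint amounts to $x=w=0$ and $\{y,z\}=\{0,1\}$.

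Thus $C$ is defined by pins and Boolean disequalities. Each connected component of non-constant variables has two states, which can be chosen independently of the other components. Every such component therefore has at least $d$ variables, and $|C|\le2^{n/d}$.
\end{example}

\begin{thebibliography}{DELLM22}

\bibitem[BGS03]{BGS03} E.~Ben-Sasson, O.~Goldreich and M.~Sudan. Bounds on 2-query codeword testing. In \emph{RANDOM}, 2003.

\bibitem[BJK05]{BJK05} A.~Bulatov, P.~Jeavons and A.~Krokhin. Classifying the complexity of constraints using finite algebras. \emph{SIAM J. Comput.}, 34(3), 2005.

\bibitem[Bul17]{Bul17} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, 2017.

\bibitem[CVY19]{CVY19} H.~Chen, M.~Valeriote and Y.~Yoshida. Constant-query testability of assignments to constraint satisfaction problems. \emph{SIAM J. Comput.}, 48(3), 2019.

\bibitem[DELLM22]{DELLM22} I.~Dinur, S.~Evra, R.~Livne, A.~Lubotzky and S.~Mozes. Locally testable codes with constant rate, distance, and locality. In \emph{STOC}, 2022.

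\bibitem[FK24]{FK24} U.~A. First and T.~Kaufman. Cosystolic expansion of sheaves on posets with applications to good 2-query locally testable codes and lifted codes. In \emph{STOC}, 2024.

\bibitem[FL25]{FL25} U.~A. First and S.~Lazarovici. Good locally testable codes with small alphabet and small query size. arXiv:2512.16082, 2025.

\bibitem[GS06]{GS06} O.~Goldreich and M.~Sudan. Locally testable codes and PCPs of almost-linear length. \emph{J. ACM}, 53(4), 2006.

\bibitem[HLW06]{HLW06} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43(4), 2006.

\bibitem[HM88]{HM88} D.~Hobby and R.~McKenzie. \emph{The Structure of Finite Algebras}. Contemp. Math. 76, AMS, 1988.

\bibitem[JCG97]{JCG97} P.~Jeavons, D.~Cohen and M.~Gyssens. Closure properties of constraints. \emph{J. ACM}, 44(4), 1997.

\bibitem[KR16]{KR16} G.~Kol and R.~Raz. Bounds on 2-query locally testable codes with affine tests. \emph{Inform. Process. Lett.}, 116(8), 2016.

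\bibitem[LN19]{LN19} V.~Lagerkvist and G.~Nordh. On the strength of uniqueness quantification in primitive positive formulas. arXiv:1906.07031, 2019.

\bibitem[P\'al84]{Pal84} P.~P. P\'alfy. Unary polynomials in algebras, I. \emph{Algebra Universalis}, 18, 1984.

\bibitem[PK22]{PK22} P.~Panteleev and G.~Kalachev. Asymptotically good quantum and locally testable classical LDPC codes. In \emph{STOC}, 2022. arXiv:2111.03654.

\bibitem[Pos41]{Pos41} E.~L. Post. \emph{The Two-Valued Iterative Systems of Mathematical Logic}. Princeton University Press, 1941.

\bibitem[Sch78]{Sch78} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{STOC}, 1978.

\bibitem[WY26]{WY26} C.~Wang and Y.~Yoshida. Stability dichotomies for Boolean constraint satisfaction problems. arXiv:2609.32357, 2026.

\bibitem[Zhu20]{Zhu20} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM}, 67(5), 2020.

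\end{thebibliography}

\end{document}
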